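# Subthreshold Stochastic Resonance: Rectangular signals can cause unbounded gains, with a 5/7 growth law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large the stochastic resonance (SR) gain $G$ of a single overdamped bistable system can be under a subthreshold rectangular signal of duty cycle one. Let $A$ be the amplitude, $T$ the period, $D$ the noise strength, and $\Lambda=A^2T/D$. For all large $\Lambda$ we construct smooth symmetric double wells with $G\ge\Lambda^{5/7}/14$, for which $A$ is an arbitrarily small fraction of the threshold amplitude. We prove that the exponent $5/7$ is optimal among all potentials that relax within a half period. With no relaxation assumption, we also prove $G\le 50AT/a$, where $a$ is the output amplitude. All results concern the full Langevin dynamics.

## I. Introduction

The SR-gain is the signal-to-noise ratio (SNR) at the output of a noisy system divided by the SNR at its input [1,2]. It cannot exceed unity in linear response [3]. Larger values were found for superthreshold sinusoids [4] and for short subthreshold pulses with amplitudes above $0.8A_T$, where $A_T$ is the threshold amplitude [5]. Casado-Pascual, Gómez-Ordóñez, Morillo and Hänggi [6] then showed numerically that a rectangular signal of duty cycle one gives $G>1$ in the quartic double well at $A\approx0.68A_T$. They traced the effect to the inter-well time $t_{inter}$ being shorter than the half period $t_{asym}$.

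The same authors reproduced this finding with a two-state approximation [7]. Later numerical work raised the gain by tuning the duty cycle [8] or by coupling several units [9], and obtained $G>1$ for a subthreshold sinusoid by adding a strong high-frequency force [10]. Rigorous work on piecewise constant driving has treated the spectral amplification, for which the two-state reduction can fail [11]. The influence of the confining walls on SR was examined in Ref. [12]. To our knowledge, the largest gain available to a single bistable unit has not been determined.

In this work we keep the signal and the quantifiers of Ref. [6], and optimize over the potential. We find that $A/A_T$ places no limit on the gain. The controlling parameter is $\Lambda=A^2T/D$, and in the regime $t_{asym}\gg t_{inter}$ the best gain is of order $\Lambda^{5/7}$. This exponent results from three sources of output noise: brief excursions out of the occupied well, the random waiting time after each switch of the force, and the random transit time between the wells. A two-state model retains only the second.

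Several of our tools are borrowed. Narrow deep wells are the usual realization of a sticky boundary [13]. We express the noise by the martingale method [14], which also underlies recent fluctuation-response identities [15]. Bounding fluctuations by the entropy production through a shift of time is the idea behind thermodynamic uncertainty relations for driven systems [16].

## II. Model system and SR quantifiers

We consider

$$\dot x=-U'(x)+F(t)+\xi(t),\qquad \langle\xi(t)\xi(s)\rangle=2D\delta(t-s),\tag{1}$$

where $\xi$ is Gaussian white noise. The force has period $T=2\pi/\Omega$, and equals $A$ on $[0,T/2)$ and $-A$ on $[T/2,T)$.

We call $U$ *admissible* if it is smooth and, far enough out on each side, equals a polynomial of degree at least four that tends to $+\infty$. The quartic potential of Ref. [6] is an example. For such potentials there is a unique periodic density $p(t,x)$, correlations decay exponentially, and the constant-force generators have discrete spectra. Boundary terms at infinity vanish in the integrations by parts below. We use these and other standard facts on one-dimensional diffusions [17] without comment.

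Let $m(t)$ be the mean in the periodic state and $a$ the amplitude of its first harmonic. Let $C_{incoh}(s)$ be the cycle average of $\mathrm{Cov}[x(t+s),x(t)]$. The quantifiers of Ref. [6] are

$$Q_u=\frac{a^2}{2},\quad Q_l=\frac2\pi\int_0^\infty C_{incoh}(s)\cos\Omega s\,ds,\quad R_{inp}=\frac{4A^2}{\pi D},\quad G=\frac{Q_u}{Q_lR_{inp}}.\tag{2}$$

We state the results in terms of

$$\Lambda=\frac{A^2T}{D},\qquad \alpha=\frac{Aa}{D},\qquad g(\Lambda,\alpha)=\min\left\{\frac\Lambda\alpha,\ \Lambda^{1/3}\alpha^{4/3}\right\}.\tag{3}$$

The maximum of $g$ over $\alpha$ is $\Lambda^{5/7}$, reached at $\alpha=\Lambda^{2/7}$.

In the derivations we measure length in units of $D/A$, time in units of $D/A^2$, and energy in units of $D$. Then $A=D=1$, $T=\Lambda$, $a=\alpha$, and $G$ is unchanged. We put $\tau=t_{asym}=T/2$. The symbols $\lesssim$ and $\gtrsim$ denote inequalities up to absolute constants.

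For the constant force $\pm1$, the generator is $L_\pm=\partial_x^2+(\pm1-U')\partial_x$. Its equilibrium density is $\nu_\pm\propto e^{-U\pm x}$, with mean $m_\pm$. The largest mean first-passage time to a point $z$, over all starting points, is the larger of

$$\int_{-\infty}^z\frac{dy}{\nu_\pm(y)}\int_{-\infty}^y\nu_\pm,\qquad \int_z^\infty\frac{dy}{\nu_\pm(y)}\int_y^\infty\nu_\pm .\tag{4}$$

We define $t_{inter}$ by minimizing this time over $z$ and then taking the larger result for the two signs. In a double well at weak noise it is essentially the mean passage time into the favored well.

Trajectories driven by the same noise preserve their order, and a larger force gives a larger trajectory. Hence $m_-\le m(t)\le m_+$. The evolution also preserves monotone functions, which implies $C_{incoh}\ge0$.

## III. Analytical method

### A. The output noise

Define the bounded, $T$-periodic function

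$$\varphi(t,x)=\int_t^\infty e^{-i\Omega s}\left[\langle x(s)\,|\,x(t)=x\rangle-m(s)\right]ds,\qquad u=\partial_x\varphi .$$

On each half period it satisfies

$$\partial_t\varphi+L_\pm\varphi=-e^{-i\Omega t}[x-m(t)].\tag{5}$$

By Itô's formula, $\int_0^{nT}e^{-i\Omega t}(x-m)\,dt$ equals $\int_0^{nT}u\,\xi\,dt$ plus a bounded term. The mean square of the first integral grows as $\pi Q_lnT$. That of the second is $2n\mathcal E$, where

$$\mathcal E=\int_0^TN(t)^2dt,\qquad N(t)^2=\int|u|^2p\,dx .$$

Therefore

$$\mathcal E=T\int_0^\infty C_{incoh}(s)\cos\Omega s\,ds,\qquad G=\frac{\pi^2a^2T}{16\,\mathcal E}.\tag{6}$$

### B. Currents and entropy production

Let $q(t,x)$ be any probability density that obeys the Fokker-Planck equation on an interval of constant force. Denote its mean by $m_q$, and put

$$j_q=-\nu_\pm\,\partial_x(q/\nu_\pm),\qquad \sigma_q^2=\int \frac{j_q^2}{q}\,dx,\qquad \psi_q=\int u\,j_q\,dx .$$

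The standard identities for the current $j_q$ give

$$\dot m_q=\int j_q\,dx,\qquad|\dot m_q|\le\sigma_q,\qquad \frac{d}{dt}\int q\ln\frac q{\nu_\pm}\,dx=-\sigma_q^2 .\tag{7}$$

We also have

$$\dot\psi_q=-e^{-i\Omega t}\dot m_q,\qquad\text{and}\qquad |\psi_q|\le\sqrt B\,N\sigma_q\quad\text{if } q\le Bp .\tag{8}$$

To check the equality, put $b=F-U'$. Then $\partial_tu=-(u'+bu)'-e^{-i\Omega t}$ and $\partial_tj_q=j_q''-bj_q'$. After integration by parts, only the source term survives. The inequality is Cauchy-Schwarz. When $q=p$ we drop the subscript.

### C. Relaxation under a constant force

Let $k_t(x,y)$ be the transition density divided by $\nu_\pm(y)$. It is symmetric, and its spectral expansion gives $k_t(z,z)\ge1$.

Take the optimal $z$ in Eq. (4), and let $\mathcal T_z$ be its hitting time. Stopping at $\mathcal T_z$ gives $k_r(y,z)\ge\Pr_y(\mathcal T_z\le r)$. Stopping a second time and using Markov's inequality, we get

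$$k_t(x,y)\ge \Pr\nolimits_x(\mathcal T_z\le t/2)\,\Pr\nolimits_y(\mathcal T_z\le t/2)\ge\tfrac14\qquad(t\ge4t_{inter}).\tag{9}$$

Thus any density dominates $\nu_\pm/4$ after a time $4t_{inter}$, and total variation distances contract by $3/4$ in that time. In particular, the nonzero eigenvalues of $-L_\pm$ satisfy $\lambda_k\ge1/(14t_{inter})$.

Finally, let $\varphi_\pm$ solve $L_\pm\varphi_\pm=-(x-m_\pm)$. Its derivative is $u_\pm=K_\pm/\nu_\pm$, where

$$K_\pm(x)=\int_x^\infty(y-m_\pm)\nu_\pm\,dy=\int_{-\infty}^x(m_\pm-y)\nu_\pm\,dy>0 .\tag{10}$$

The equilibrium noise level is

$$I_\pm=\int u_\pm^2\nu_\pm\,dx=\sum_{k\ge1}\frac{x_k^2}{\lambda_k},\tag{11}$$

where $x_k$ are the coefficients of $x$ in the orthonormal eigenbasis of $L_\pm$.

## IV. Results

### A. Response of a bistable system with narrow wells

**Theorem 1.** *There are absolute constants $\Lambda_0$ and $c>0$ with the following property. For every $\Lambda\ge\Lambda_0$ and $\varepsilon>0$ there is an even admissible potential, whose only critical points are a maximum at $0$ and minima at $\pm x_m$, with barrier height $\Delta U$, such that*

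$$A\le\varepsilon A_T,\qquad D+Ax_m\le\varepsilon\,\Delta U,\qquad t_{asym}\ge64\,t_{inter},\tag{12}$$

*and*

$$G\ge\Lambda^{5/7}/14 .$$

*More generally, for every $\ell$ with $\ln\Lambda\le\ell\le\Lambda/\ln^2\Lambda$, there is such a potential satisfying Eq. (12), $\ell\le\alpha\le2\ell$, and $G\ge c\,g(\Lambda,\alpha)$.*

The signal is therefore far below threshold both in force and in energy, and the barrier is much higher than the noise strength.

*The potential.* Take $\ell$ in the stated range, $\Lambda^{1/8}\le\theta\le\Lambda^{1/2}$, and a small $\delta>0$. Choose a smooth even $U$ with $U'<0$ on $(0,\ell)$ and $U'>0$ on $(\ell,\infty)$. Writing $\rho=e^{-U}$, we require

$$1\le\rho\le1+\delta\ \text{ on }[0,\ell-\delta],\qquad\int_{\ell-\delta}^{\ell+\delta}\rho\,dx=\theta,\qquad\rho(\ell+\delta)=1,$$

and $U'(x)=\delta^{-1}+(x-\ell)^3$ for $x\ge\ell+\delta$. This describes an almost flat plateau between two narrow wells of weight $\theta$. Note that $\rho\ge1$ for $|x|\le\ell+\delta$.

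Since $\rho(\ell)\ge\theta/2\delta$, we have $\Delta U\ge\ln(\theta/4\delta)$. At some point of $(\ell-\delta,\ell)$ the restoring force is at least $\delta^{-1}\ln(\theta/4\delta)$. No weaker signal can push a noiseless trajectory past that point. Hence the first two conditions in Eq. (12) hold for small $\delta$. Without noise, a particle started at a minimum stays within $\delta$ of it.

We choose $\delta$ last. The symbol $o_\delta$ denotes a term that vanishes as $\delta\to0$ at fixed $\ell,\theta,T$. The symbol $o(1)$ refers to $\Lambda\to\infty$, uniformly in $\ell$ and $\theta$. By symmetry it suffices to treat the positive force.

*Static estimates.* We have $\nu_+\le\rho\,e^{x-\ell+\delta}/\theta$. As $\delta\to0$, $\nu_+$ tends to a multiple of $e^{x-\ell}$ on $(-\ell,\ell)$, together with atoms of relative weights $\theta$ at $\ell$ and $\theta e^{-2\ell}$ at $-\ell$. Hence

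$$\ell-2-o_\delta\le m_+\le\ell+o_\delta .$$

Take $z=\ell$ in Eq. (4). On the plateau the first integrand is at most $1+\theta e^{-(x+\ell)}+o_\delta$. The wells and walls contribute $o_\delta$ to both integrals. Their sum, and hence $t_{inter}$, is at most

$$2\ell+\theta+o_\delta\lesssim\tau/\ln^2\Lambda .\tag{13}$$

This gives the last condition in Eq. (12).

The second form of Eq. (10) reads $\rho u_+=\int_{-\infty}^x(m_+-y)\rho(y)e^{y-x}dy$. Separating the plateau from the left well gives, uniformly for $|x|\le\ell+\delta$,

$$\rho u_+\le v+o_\delta,\qquad v(x)=1+\ell-x+2\ell\theta e^{-(x+\ell)} .\tag{14}$$

On the walls put $r=|x|-\ell$. There the two forms of Eq. (10) give $u_+\lesssim(\ell+r)/(\delta^{-1}+r^3)$. By dominated convergence, the walls contribute only $o_\delta$ to the integrals that follow. In particular,

$$\operatorname{osc}\varphi_+=\int u_+dx\lesssim\ell(\ell+\theta),\qquad I_+\le\frac1\theta\int_{-\ell}^{\ell}v^2e^{x-\ell}dx+o_\delta\le\frac{5+o(1)}\theta .\tag{15}$$

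Here we used $\int_0^\infty(1+y)^2e^{-y}dy=5$. The other terms of $v^2$ add $O(\ell^3\theta^2e^{-2\ell})=o(1)$ to the numerator.

*The signal.* The difference $m_+-m(t)$ is nonnegative. By Itô's formula, its integral over $[0,\tau]$ is at most $\operatorname{osc}\varphi_+=o(\ell\tau)$. The mean output is thus close in $L^1$ to a square wave of height $m_+$, and

$$a=(1+o(1))\,4\ell/\pi .\tag{16}$$

*The occupation density.* Put $W(x)=\int_0^\tau p\,dt$ and $\Gamma(x)=\nu_+(x)\,\big|\int_\ell^xdy/\nu_+(y)\big|$. We have $\nu_+(W/\nu_+)'=-\int_0^\tau j\,dt$. The right side is a difference of two probabilities, so its modulus is at most one. Hence

$$\big|W(x)-\nu_+(x)W(\ell)/\nu_+(\ell)\big|\le\Gamma(x).$$

Now $\int W=\tau$, while $\int\Gamma$ is the sum bounded in Eq. (13). It follows that $W\le(1+o(1))\tau\nu_++\Gamma$.

Directly from its definition, $\Gamma\le\rho$ for $|x|\le\ell+\delta$, and $\Gamma\lesssim1+r$ on the walls. Using $\rho u_+^2\le(\rho u_+)^2$ and Eqs. (14) and (15), we obtain

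$$\int u_+^2W\,dx\le(1+o(1))\left[\tau I_++\int_{-\ell}^\ell v^2dx\right]\le(1+o(1))\left[\frac{5\tau}\theta+2\ell^2\theta^2+\frac83\ell^3\right].\tag{17}$$

*The noise.* Since $C_{incoh}\ge0$, we may replace the cosine in Eq. (6) by one. This gives

$$\mathcal E\le\lim_{n\to\infty}\frac1{2n}\operatorname{Var}\int_0^{nT}x\,dt .$$

Apply Itô's formula to $\varphi_\pm$ on each half period. Up to a deterministic term and a bounded one, the integral is a martingale of variance $4n\int u_+^2W$ plus the sum of $2n$ switching terms $\pm(\varphi_+-\varphi_-)(x(k\tau))$.

By Eqs. (9) and (13), each half period contracts total variation distances by a factor smaller than any power of $1/\Lambda$. Also, $\operatorname{osc}\varphi_\pm\lesssim\Lambda^2$. The covariances between different switching terms therefore sum to $o(1)$ per term. Each term has variance $\operatorname{Var}_{\nu_-}(\varphi_+-\varphi_-)+o(1)$.

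The spectral gap gives $\operatorname{Var}_{\nu_-}\varphi_-\le14t_{inter}I_-\lesssim\ell$. For $\varphi_+$, Eq. (14) bounds $|\varphi_+(x)-\varphi_+(-\ell)|$ in three regions:

- In the left well it is $o_\delta$.
- On the plateau it is $\lesssim\ell(\theta+x+\ell)$, and there $\nu_-\lesssim e^{-(x+\ell)}/\theta$.
- In the right well it is $\lesssim\ell(\theta+\ell)$, and that well has weight $\lesssim e^{-2\ell}$.

Hence $\operatorname{Var}_{\nu_-}\varphi_+\lesssim\ell^2\theta=o(\ell^2\theta^2)$. By the triangle inequality for standard deviations, the switching terms are negligible, and $\mathcal E$ is at most $2+o(1)$ times the bracket on the right of Eq. (17). With Eqs. (6) and (16), this yields

$$\frac1G\le(1+o(1))\left[\frac5{\theta\ell^2}+\frac{4\theta^2}\Lambda+\frac{16\ell}{3\Lambda}\right].\tag{18}$$

*Optimization.* Choose $\ell=\frac34(80\Lambda/9)^{2/7}$ and $\theta=\frac12(80\Lambda/9)^{1/7}$. The three terms are then in the ratio $2:1:4$, and their sum is

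$$7(80/9)^{2/7}\Lambda^{-5/7}<13.1\,\Lambda^{-5/7}.$$

This proves the first assertion. For general $\ell$, choose $\theta=\max\{(\Lambda/\ell^2)^{1/3},\ell^{1/2}\}$. The bracket is then $\lesssim\Lambda^{-1/3}\ell^{-4/3}+\ell/\Lambda$, which proves the second. ∎

The terms of Eq. (18) are the excursion, waiting-time and transit-time noises described in the Introduction. The middle one alone gives $G=\Lambda/4\theta^2$. This is what the formulas of Ref. [7] give for slow driving, fully biased populations and escape rate $1/\theta$.

### B. A bound on the SR-gain for any potential

**Theorem 2.** *For every admissible potential and all $A$, $D$, $T$,*

$$G\,a\le 50\,AT,\qquad\text{that is,}\qquad G\le50\,\Lambda/\alpha .$$

*Proof.* Put $\Delta=m(\tau)-m(0)$. Integrate the last identity of Eq. (7) over a cycle. Since $\ln(\nu_+/\nu_-)=2x+\text{const}$, the entropy produced per cycle is

$$\Sigma=\int_0^T\sigma^2dt=2\Delta .$$

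On the two half periods, $\psi$ traces two curves in the complex plane. Let their diameters be $R_1$ and $R_2$, and put $R=(R_1+R_2)/2$. By Eq. (8),

$$\pi a=\Big|\int_0^Te^{-i\Omega t}\dot m\,dt\Big|\le2R .$$

Let $\bar\psi$ be the midpoint of $\psi(0^+)$ and $\psi(\tau^-)$. Since $e^{i\Omega\tau}=-1$, the boundary terms cancel in the integration by parts

$$\Delta=-\int_0^\tau e^{i\Omega t}\dot\psi\,dt=i\Omega\int_0^\tau e^{i\Omega t}(\psi-\bar\psi)\,dt .$$

Hence $\Delta\le\pi R_1$. In the same way $\Delta\le\pi R_2$, so $\Sigma\le2\pi R$.

Project each curve onto the direction of its diameter. The projection covers an interval of length $R_i$, and the integral of $|y|^{1/2}$ over such an interval is at least $(\sqrt2/3)R_i^{3/2}$. Convexity, Eqs. (7) and (8), and Hölder's inequality now give

$$\frac{2\sqrt2}3R^{3/2}\le\int_0^T|\psi|^{1/2}|\dot\psi|\,dt\le\int_0^TN^{1/2}\sigma^{3/2}dt\le\mathcal E^{1/4}\Sigma^{3/4}.$$

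Thus $\mathcal E\ge8R^3/(81\pi^3)\ge a^3/81$. Equation (6) completes the proof, because $81\pi^2/16<50$. ∎

By Theorem 1, this bound is sharp up to its constant for $\Lambda^{2/7}\le\alpha\le\Lambda/\ln^2\Lambda$.

We record one more consequence. The total variation $V=\int_0^T|\dot m|\,dt$ obeys $V^2\le T\Sigma=2T\Delta\le TV$. Hence

$$\pi a\le V\le T .\tag{19}$$

### C. Optimality for slow driving

**Theorem 3.** *There is an absolute constant $C$ such that every admissible potential with $t_{asym}\ge64\,t_{inter}$ satisfies*

$$G\le C\,[1+g(\Lambda,\alpha)]\le C\,(1+\Lambda^{5/7}).$$

Neither symmetry nor bistability is assumed. The proof shows that a well which is quiet before a switch must release the particle at an uncertain time after it.

*Proof.* By Theorem 2 it suffices to show

$$G\lesssim1+T^{1/3}a^{4/3}.\tag{20}$$

Put $d=m_+-m_-$, so that $a\le d$. By Sec. III C, $p\ge\nu_\pm/4$ during the second half of each half period, and $\lambda_k\ge\Omega$ for $k\ge1$.

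*Step 1: noise between switches.* Expand $\varphi(t,\cdot)$ in the eigenbasis of $L_\pm$. By Eq. (5), its coefficients obey $\dot\varphi_k-\lambda_k\varphi_k=-e^{-i\Omega t}x_k$ for $k\ge1$.

Let $[t_1,t_1+\tau/2]$ be the second half of a half period. Multiply this equation by $e^{i\Omega t}\sin2\Omega(t-t_1)$ and integrate by parts over that interval. Cauchy-Schwarz gives

$$\frac{\tau|x_k|}\pi\le(\lambda_k+3\Omega)\,\frac{\sqrt\tau}2\left(\int|\varphi_k|^2dt\right)^{1/2}.$$

On this interval $N^2\ge\frac14\sum_k\lambda_k|\varphi_k|^2$. Summing over $k$ and over both signs, and using Eq. (11), we find

$$\mathcal E\gtrsim T\,(I_++I_-).\tag{21}$$

*Step 2: a quiet equilibrium is localized.* We omit the sign index. Since $\operatorname{Var}_\nu x=\int K\,dx$, Cauchy-Schwarz gives

$$\operatorname{Var}_\nu x\le\sqrt I .\tag{22}$$

On $[m+1,m+2]$, where $m$ is the mean of $\nu$, we have $-K'=(x-m)\nu\ge\nu$. Hence $K^2/\nu\ge1/(1/K)'$ there. Another use of Cauchy-Schwarz gives

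$$I\ge\left[\frac1{K(m+2)}-\frac1{K(m+1)}\right]^{-1}\ge K(m+2)\ge2\int_{m+2}^\infty\nu\,dx .\tag{23}$$

*Step 3: two simple cases.* Suppose first that $d\le8$. Let $Z$ be the difference of independent variables with densities $\nu_+$ and $\nu_-$. Exchanging the two variables shows that its density obeys $P(Z)=e^{2Z}P(-Z)$. Under this symmetry, the fluctuation theorem uncertainty relation [18] states that

$$\operatorname{Var}Z\ge\frac{2\langle Z\rangle^2}{e^{2\langle Z\rangle}-1}.$$

Since $\langle Z\rangle=d\le8$, we get $\operatorname{Var}Z\gtrsim d$. Equation (22) then gives $I_++I_-\gtrsim d^2$, and Eqs. (6) and (21) give $G\lesssim1$.

Suppose next that $\max I_\pm>1/16$. Then Eq. (21) gives $G\lesssim a^2$, which is enough if $a\le1$. If $a>1$, Theorem 2 gives

$$G\lesssim(a^2)^{2/3}(T/a)^{1/3}\le T^{1/3}a^{4/3}.$$

We may now assume $d>8$ and $I_\pm\le1/16$. By Eq. (22) and Chebyshev's inequality, each $\nu_\pm$ has mass at least $3/4$ within unit distance of its mean.

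*Step 4: slow escape after the switch at $t=0$.* Put $z=m_-+3$ and

$$\mu(x)=\nu_-(x)\,e^{2(x-z)}=\kappa\,\nu_+(x).$$

Then $\mu\le\nu_-$ for $x\le z$. Jensen's inequality gives $\kappa=e^{-2z}/\int e^{-2x}\nu_+\,dx\le e^{2d}$.

Let $\beta(x)$ equal $1$ for $x\le z-1$, equal $0$ for $x\ge z$, and be linear in between. The localization just noted and Eq. (23) give

$$\int\beta^2\mu\,dx\ge c_1:=\tfrac34e^{-8},\qquad\int\beta'^2\mu\,dx\le I_-/2 .$$

Let $S$ solve $\partial_tS=L_+S$ on $x<z$, with $S(t,z)=0$ and $S(0,x)=\beta(x)$. Extend it by zero beyond $z$. Then $0\le S\le1$, and $S$ is nonincreasing in $x$.

The operator $L_+$ is symmetric with respect to $\mu$. Therefore $\int S'^2\mu$ decreases in time, and

$$\int S'^2\mu\,dx\le I_-/2,\qquad \frac d{dt}\int S^2\mu\,dx=-2\int S'^2\mu\,dx\ge-I_- .$$

It follows that

$$M(t):=\int S^2\mu\,dx\ge\frac{c_1}2\qquad\text{for}\qquad t\le t_0:=\min\left\{\frac{c_1}{2I_-},\frac\tau{16}\right\}.$$

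Moreover, $p(0,\cdot)\ge\nu_-/4\ge\mu\beta/4$. The maximum principle then gives $p(t,\cdot)\ge\mu S/4\ge\mu S^2/4$ for $0\le t\le\tau$.

*Step 5: slow escape produces noise.* Fix $t\in(0,t_0]$. Start a density $q$ at time $t$ from $\mu S(t,\cdot)^2/M(t)$, and let it evolve by the Fokker-Planck equation until time $\tau$. Then $q\le(8/c_1)p$ throughout. The ratio $q/\nu_+$ remains nonincreasing in $x$, so $j_q\ge0$.

Initially $\sigma_q^2=4\int S'^2\mu/M\lesssim I_-$. Equation (8) therefore gives

$$|\psi_q(t)|\lesssim N(t)\sqrt{I_-}\,.\tag{24}$$

The initial relative entropy of $q$ with respect to $\nu_+$ is at most $\ln(\kappa/M)\lesssim d$. By Eq. (7), $\int_t^\tau\sigma_q^2\,ds\lesssim d$. Equation (8) and Cauchy-Schwarz then give $\int_t^\tau|\psi_q|\,ds\lesssim\sqrt{\mathcal Ed}$. So there is a time $s_1\in[\tau/8,\tau/4]$ with

$$|\psi_q(s_1)|\lesssim\sqrt{\mathcal Ed}\,/\tau .\tag{25}$$

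Since $s_1-t\ge\tau/16\ge4t_{inter}$, Eq. (9) gives $q(s_1,\cdot)\ge\nu_+/4$. At time $t$, all the mass of $q$ was to the left of $z$. Thus a mass of at least $3/16$ has crossed every point of $[z,m_+-1]$. The current is nonnegative everywhere, so

$$m_q(s_1)-m_q(t)\ge\tfrac3{16}(d-4)\ge\tfrac3{32}d .$$

On $[t,s_1]$ we have $\cos\Omega s\ge1/\sqrt2$ and $\dot m_q\ge0$. By Eq. (8),

$$\operatorname{Re}\,[\psi_q(t)-\psi_q(s_1)]=\int_t^{s_1}\cos(\Omega s)\,\dot m_q\,ds\gtrsim d .$$

Combining this with Eqs. (24) and (25), we obtain

$$d^2\lesssim N(t)^2I_-+\mathcal Ed/\tau^2\qquad(0<t\le t_0).$$

Integrating over $t$ gives $d^2t_0\lesssim\mathcal EI_-+t_0\mathcal Ed/\tau^2$. Hence $\mathcal E\gtrsim\min\{d^2t_0/I_-,\,d\tau^2\}$. If $t_0=\tau/16$, then $1/I_-\gtrsim\tau$, and the first entry is $\gtrsim d\tau^2$. For either value of $t_0$, therefore,

$$\mathcal E\gtrsim\min\{d^2/I_-^2,\ dT^2\}.\tag{26}$$

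*Step 6: conclusion.* If $\mathcal E\gtrsim dT^2$, then Eqs. (6) and (19) give $G\lesssim a/T\lesssim1$. Otherwise, multiply Eq. (26) by the square of Eq. (21). The unknown $I_-$ drops out, leaving

$$\mathcal E^3\gtrsim T^2d^2\ge T^2a^2 .$$

Equation (6) now gives Eq. (20). ∎

## V. Conclusions

A single symmetric bistable system driven by a rectangular signal of duty cycle one can have an arbitrarily large SR-gain. This holds however far the signal lies below threshold, and it needs no short pulses, coupled units or auxiliary forces. It strengthens the numerical finding $G>1$ at $A\approx0.68A_T$ of Ref. [6] to a proved, unbounded growth law.

Among potentials with $t_{asym}\ge64\,t_{inter}$, Theorems 1 and 3 give

$$\tfrac1{14}\,(A^2T/D)^{5/7}\le\sup_UG\le C'\,(A^2T/D)^{5/7}$$

for large $A^2T/D$, with an absolute constant $C'$. Equivalently, the shortest period that permits a large gain $G$ in this regime is of order $G^{7/5}D/A^2$. For a prescribed output amplitude in the range of Theorem 1, the optimal order of the gain is $g(\Lambda,\alpha)$.

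The potentials that reach these gains are tailored to $A$, $D$ and $T$. For the quartic potential, only our upper bounds apply. We have not found the best constant. We have also not removed the relaxation hypothesis from Theorem 3 when $\alpha<\Lambda^{2/7}$. For larger output amplitudes, Theorem 2 gives $G\le50\Lambda^{5/7}$ without it.
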